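\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\def\cF{\mathcal{F}}
\def\zK{\mathbb{K}}
\def\zC{\mathbb{C}}
\def\zR{\mathbb{R}}
\def\zT{\mathbb{T}}
\def\bz{\mathbf{0}}
\def\bo{\mathbf{1}}
\def\NCSP{\#\mathrm{CSP}}
\def\FP{\mathsf{FP}}
\def\sP{\#\mathsf{P}}
\def\BIS{\#\mathsf{BIS}}
\def\NAND{\mathrm{NAND}}
\let\wh=\widehat
\let\om=\omega

\title{Boolean approximate counting CSPs with a single phase,\\ and the Lee--Yang property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation of $\NCSP(\cF)$ for finite sets $\cF$ of complex-valued functions of Boolean variables, with no restriction on arities or degrees. The known classifications of weighted languages assume unary functions that favour each of the two spins, and the only algorithms that survive this assumption are exact ones. We assume instead a single unary function that favours neither spin: a phase $(1,\om)$, where $|\om|=1$ and $\om$ is not a root of unity. Tractability is then governed by the Lee--Yang property of the individual constraint functions. Apart from the product-type languages, there is a deterministic approximation scheme if this property holds strictly in one of the two directions, and approximation is $\sP$-hard if it fails in both. The criterion is decidable. As an external field varies, it classifies every language at all but at most two values of the modulus of the field. For real binary functions it is exactly a positivity condition on the Fourier coefficients.
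\end{abstract}

\section{Introduction}

Let $\cF$ be a finite set of functions of Boolean variables, called a \emph{language}. An instance $\Omega$ of the counting constraint satisfaction problem $\NCSP(\cF)$ applies functions from $\cF$ to tuples of variables, with repetitions allowed. Its \emph{partition function} $Z(\Omega)$ is obtained by multiplying the values of these constraints and summing over all assignments. Independent sets, the Ising model and the amplitudes of quantum circuits all fit this description. In this paper the functions take values in $\zK=\mathbb{Q}(i)$.

The complexity of computing $Z(\Omega)$ exactly is known for every Boolean language~\cite{CLX}. Approximation is understood for unweighted languages~\cite{DGJ}, but the general classifications of weighted languages need extra unary functions. In the \emph{conservative} case all unary functions are available. This case was treated by Bulatov, Dyer, Goldberg, Jerrum and McQuillan~\cite{BDGJM} for nonnegative weights and by Yamakami~\cite{Yam} for complex weights. For nonnegative weights, Backens, Bulatov, Goldberg, McQuillan and \v{Z}ivn\'y~\cite{BBGMZ} showed that one increasing and one decreasing unary function suffice, an assumption they call \emph{weak conservativity}.

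These assumptions have a price. In each of the weighted classifications just mentioned, the languages known to be tractable are those of product type, which can be solved exactly. The languages that have a genuine approximation algorithm, such as the ferromagnetic Ising model~\cite{JS}, become hard once both spins can be favoured. They therefore have to be studied separately, as is done in~\cite{BBGMZ} for a single binary function.

We identify an assumption under which a large class of such algorithms survives, and under which their extent can still be determined for all arities. A \emph{phase} is a number $\om\in\zK$ with $|\om|=1$ that is not a root of unity, such as $(3+4i)/5$. The only function that we add to $\cF$ is the unary function $u_\om$ with $u_\om(0)=1$ and $u_\om(1)=\om$.

Stating the result takes a few definitions, which are given in full in Section~\ref{s:def}. The polynomial of a $k$-ary function $f$ is
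\[
 p_f(z_1,\dots,z_k)=\sum_{x\in\{0,1\}^k}f(x)\,z_1^{x_1}\cdots z_k^{x_k}.
\]
The function $f$ is \emph{Lee--Yang} if $p_f$ has no zero with all $|z_j|<1$, and \emph{strictly Lee--Yang} if it has no zero with all $|z_j|\le1$. It is \emph{self-inversive} if flipping all its inputs and conjugating its values changes it only by a constant factor. The \emph{core} $\cF^*$ is the finite set obtained from $\cF$ by splitting functions into factors on disjoint variables, and applying any pinning function that appears as a factor. A language is (strictly) Lee--Yang if the members of its core are, with exceptions for pinning and equality constraints (Definition~\ref{d:LY}). We write $\bar\cF$ for the language obtained by exchanging the two spins.

\newcommand{\statemain}{
Let $\om$ be a phase and let $\cF$ be a language.
\begin{enumerate}
\item If $\cF$ is of product type, then $\NCSP(\cF,u_\om)$ is in $\FP$.
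\item Otherwise, if $\cF$ or $\bar\cF$ is strictly Lee--Yang, then $\NCSP(\cF,u_\om)$ has an FPTAS.
\item Otherwise, approximating $\NCSP(\cF,u_\om)$ is $\sP$-hard in each of the following cases:
\begin{enumerate}
\item neither $\cF$ nor $\bar\cF$ is Lee--Yang;
\item $\cF^*$ contains a self-inversive function that is not of product type.
\end{enumerate}
\end{enumerate}}
\begin{thm}\label{t:main}\statemain\end{thm}

The hypotheses concern finitely many explicit polynomials, so they are decidable by quantifier elimination over the reals. The class in Part~2 contains a non-empty open set of functions in every arity. It also contains ferromagnetic Ising interactions of any strength, multiplied by an arbitrarily small field on each argument. The hardness in Part~3 holds for approximating $|Z(\Omega)|$ within a factor of $2$, even given that $Z(\Omega)\ne0$.

The theorem leaves out only some languages on the boundary of the Lee--Yang class. To make this precise, let $\cF_\lambda$ be obtained from $\cF$ by multiplying each $f(x)$ by $\lambda^{x_1+\dots+x_k}$.

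\begin{cor}\label{c:field}
Let $\cF$ be a language that is not of product type. There are computable radii $0\le r_0\le r_1\le\infty$ with the following properties, for every phase $\om$ and every non-zero $\lambda\in\zK$.
\begin{enumerate}
\item If $|\lambda|<r_0$ or $|\lambda|>r_1$, then $\NCSP(\cF_\lambda,u_\om)$ has an FPTAS.
\item If $r_0<|\lambda|<r_1$, then approximating $\NCSP(\cF_\lambda,u_\om)$ is $\sP$-hard.
\end{enumerate}
\end{cor}

Our second application is to two-spin systems. The Fourier coefficients of a binary function are $\wh f_{xy}=\frac14\sum_{p,q}(-1)^{px+qy}f(p,q)$. It is shown in~\cite{BBGMZ} that a nonnegative binary function has a randomised approximation scheme when these coefficients are nonnegative. This condition turns out to be the binary case of the Lee--Yang criterion.

\begin{cor}\label{c:two}
Let $\om$ be a phase and let $f$ be a nonnegative rational binary function that is not of product type.
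\begin{enumerate}
\item If $\wh f_{11}>0$ and $\wh f_{01}\wh f_{10}>0$, then $\NCSP(f,u_\om)$, and hence $\NCSP(f)$, has an FPTAS.
\item If $\wh f_{11}<0$, or $\wh f_{01}\wh f_{10}<0$, or $\wh f_{01}=\wh f_{10}=0$, then approximating $\NCSP(f,u_\om)$ is $\sP$-hard.
\end{enumerate}
\end{cor}

The algorithm is assembled from established tools. The closure of the Lee--Yang property under contraction is due to Asano~\cite{Asano}, and was developed by Suzuki and Fisher~\cite{SF} and Ruelle~\cite{Ruelle}. The passage from zero-freeness to algorithms is due to Barvinok~\cite{Barvinok} and to Patel and Regts~\cite{PR}. These ideas were applied to Ising models on hypergraphs by Liu, Sinclair and Srivastava~\cite{LSS} and to ferromagnetic two-spin systems by Guo, Liu and Lu~\cite{GLL}. Our version needs no degree bound, because a variable of high degree contributes only to terms of high order.

The main contribution is the converse, that a failure of the Lee--Yang property in both directions always causes hardness. Hardness near complex zeros was known for particular models, including the hard-core model~\cite{BGGS} and the Ising model~\cite{GG,BGPR}. The result of Buys, Galanis, Patel and Regts~\cite{BGPR} on the unit circle is the closest precursor of Part~3(b), and for that model it holds even at bounded degree. We borrow from these papers the use of contracting maps to reach exponential precision and the idea of searching for a zero of the partition function. What is needed for arbitrary languages is a way of detecting a zero \emph{inside} the polydisc by gadgets that only evaluate $p_f$ on the torus. This is supplied by Lemma~\ref{l:torus}, whose proof uses the convexity of the Ronkin function.

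Two problems behind~\cite{BBGMZ} are not settled here. We do not classify nonnegative languages without added unary functions, since our hardness proofs depend on cancellation. Nor do we determine the complexity of $\BIS$, the problem of approximately counting independent sets in bipartite graphs, for which Liu and Yin~\cite{LY} have recently given an $\exp(\widetilde O(n^{1/3}))$-time algorithm.

\section{Definitions and preliminaries}\label{s:def}

We write $\zT$ for the unit circle, $\zC^\times$ for the non-zero complex numbers, and $\bz,\bo$ for the two constant tuples. For a Boolean tuple $x$, the tuple $\bar x$ is its complement. The \emph{bit-flip} of $f$ is $\bar f(x)=f(\bar x)$, and $\bar\cF=\{\bar f:f\in\cF\}$. Unary functions are written as pairs of values. The pinning functions are $\delta_0=(1,0)$ and $\delta_1=(0,1)$.

Functions that differ by a non-zero constant factor are identified. An instance that uses the zero function has partition function $0$, so we assume that languages do not contain it.

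\subsection{Prime functions and the core}

A non-zero function of positive arity is \emph{prime} if it is not the product of two functions whose variables partition its own into non-empty sets. Every non-zero function factors uniquely into primes on disjoint sets of variables. The factors of a multi-affine polynomial have disjoint sets of variables, which gives the following.

\begin{obs}\label{o:prime}
If $f$ is prime and has arity at least $2$, then $p_f$ is irreducible over $\zC$ and has degree one in each variable. No coordinate is constant on the support of $f$.
\end{obs}

A prime is of \emph{product type} if its support is contained in $\{a,\bar a\}$ for some $a$. It is a \emph{weighted equality} if we can take $a=\bz$. In particular, all unary functions are weighted equalities. A function or a language is of product type if all the prime factors involved are.

\begin{dfn}
The \emph{core} $\cF^*$ is the smallest set that contains the prime factors of the members of $\cF$ and has the following closure property. If $\delta_c\in\cF^*$, and $g$ arises from a member of $\cF^*$ of arity at least $2$ by fixing one argument to $c$, then the prime factors of $g$ are in $\cF^*$.
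\end{dfn}

Each member of $\cF^*$ can be obtained from a member of $\cF$ by fixing arguments, so $\cF^*$ is finite. If $\delta_0$ and $\delta_1$ do not occur as factors, it is just the set of prime factors.

\begin{dfn}\label{d:LY}
A language $\cF$ is \emph{Lee--Yang} if every member of $\cF^*\setminus\{\delta_1\}$ is Lee--Yang. It is \emph{strictly Lee--Yang} if every member $f$ of $\cF^*\setminus\{\delta_1\}$ is either strictly Lee--Yang or a weighted equality with $|f(\bo)|\le|f(\bz)|$.
\end{dfn}

Recall that $f$ is self-inversive if there is a constant $c$ with $\overline{f(\bar x)}=cf(x)$ for all $x$. The function $u_\om$ is self-inversive. Products, summation over a variable and bit-flips all preserve this property.

\subsection{Realising functions}

Fix $\cF$ and $\om$. A \emph{gadget} is an instance of $\NCSP(\cF,u_\om)$ with some distinguished variables. It \emph{realises} a non-zero function $g$ if summing over the remaining variables gives a non-zero multiple of $g$. Replacing a constraint by a gadget that realises it multiplies the partition function by a non-zero constant. All our gadgets have fixed size or are paths of gadgets of fixed size, so this constant can be computed in polynomial time.

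A number $r\in\zC^\times$ is a \emph{realisable ratio} if $(1,r)$ can be realised. Realisable ratios are closed under multiplication. They include $\Gamma=\{\om^n:n\ge0\}$, which is dense in $\zT$.

\begin{obs}\label{o:subs}
Attaching $(1,r)$ to the $j$-th argument of $f$ and summing over that argument substitutes $r$ for $z_j$ in $p_f$. Every non-empty open subset of $\zT^m$ contains a point of $\Gamma^m$ at which finitely many given non-zero polynomials are all non-zero. Consequently the prime factors of a realisable function are realisable, and so is every member of $\cF^*$.
\end{obs}

\subsection{Approximation problems}

An \emph{FPTAS} takes an instance $\Omega$ and $\varepsilon\in(0,1)$. It runs deterministically in time polynomial in the size of $\Omega$ and in $1/\varepsilon$, and returns $\tilde Z\in\zK$ with $|\tilde Z-Z(\Omega)|\le\varepsilon|Z(\Omega)|$.

We say that \emph{approximating} a problem is $\sP$-hard if every function in $\sP$ can be computed in polynomial time with an oracle that returns $|Z(\Omega)|$ within a factor of $2$. The oracle may answer arbitrarily when $Z(\Omega)=0$. Applying it to a fixed number of disjoint copies of $\Omega$ improves the factor to $1.01$.

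\subsection{Existing results}

We use the following facts.
\begin{itemize}
\item $\NCSP(\cF)$ is in $\FP$ when $\cF$ is of product type~\cite{CLX}.
\item Counting the independent sets of a graph is $\sP$-hard~\cite{PB}.
\item For each positive rational $\beta\ne1$, it is $\sP$-hard to compute the Ising partition function $Z_\beta(H)=\sum_x\beta^{m(x)}$ of a graph $H$, where $m(x)$ is the number of edges whose ends have equal spins~\cite{DG}.
\item For a non-zero polynomial $p$ in $k$ variables, the \emph{Ronkin function}
\[
 N_p(t)=\int_{\zT^k}\log|p(e^{t_1}z_1,\dots,e^{t_k}z_k)|\,dz
\]
is finite and convex on $\zR^k$, where $dz$ is the uniform probability measure~\cite{PRull}.
\end{itemize}

\section{Strictly Lee--Yang languages}

This section gives the algorithm. We begin with Asano's contraction, and include its short proof.

\begin{lem}[\cite{Asano}]\label{l:asano}
If $A+By_1+Cy_2+Dy_1y_2\ne0$ whenever $|y_1|,|y_2|\le1$, then $A+Dy\ne0$ whenever $|y|\le1$.
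\end{lem}
\begin{proof}
The polynomial $A+(B+C)y+Dy^2$ has no root in the closed unit disc. Hence $A\ne0$, and either $D=0$ or the product $A/D$ of its roots has modulus greater than $1$.
\end{proof}

\begin{lem}\label{l:fptas}
If $\cF$ is strictly Lee--Yang, then $\NCSP(\cF,u_\om)$ has an FPTAS.
\end{lem}
\begin{proof}
We first simplify the instance, keeping track of constant factors. Replace each constraint by its prime factors. As long as some variable carries $\delta_1$, substitute $1$ for all its occurrences and factor again. By the definition of the core, all constraints remain in $\cF^*\cup\{u_\om\}$. Next, merge the variables in each weighted equality, retaining its weight as a unary function.

Each variable $v$ now carries a unary function $(1,\lambda_v)$ with $|\lambda_v|\le1$, and all other constraints are strictly Lee--Yang. Let $d_v$ be the number of occurrences of $v$ in these other constraints. A variable with $d_v=0$ contributes the factor $1+\lambda_v$ and is deleted. If any factor collected so far is zero, we return $0$.

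Scale the remaining constraints so that $f_c(\bz)=1$. Let $V$ be the set of remaining variables, let $m=\sum_vd_v$, and let $k$ bound the arities. It remains to approximate $P(1)$, where
\[
 P(z)=\sum_{x\in\{0,1\}^V}\ \prod_{v\in V}(\lambda_vz^{d_v})^{x_v}\prod_cf_c(x).
\]
This polynomial has degree at most $m$, and $P(0)=1$.

By compactness there is an $R>1$, depending only on $\cF$, such that no strictly Lee--Yang member of $\cF^*$ has a zero with all $|z_j|\le R$. Introduce an indeterminate for each occurrence of a variable. Then $\prod_cp_{f_c}(Ry_{c,1},Ry_{c,2},\dots)$ has no zero in the closed unit polydisc. Use Lemma~\ref{l:asano} repeatedly to contract all occurrences of each variable $v$ to a single indeterminate $y_v$. The result is
\[
 \sum_x\prod_v(R^{d_v}y_v)^{x_v}\prod_cf_c(x),
\]
and it also has no zero in the closed unit polydisc. Taking $y_v=\lambda_v(z/R)^{d_v}$ shows that $P(z)\ne0$ for $|z|\le R$.

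Factor $P$ into linear terms. The Taylor series of $\log P$ at $0$, truncated at order $L$, then has error at most $mR^{-L}/(R-1)$ at $z=1$. For some $L=O(\log(m/\varepsilon))$ this is at most $\varepsilon/4$. It therefore suffices to compute the first $L$ coefficients in time $2^{O(L)}$ times a polynomial.

For $U\subseteq V$, let $P_U$ be the part of the sum defining $P$ in which $x_v=0$ for all $v\notin U$. Define the formal power series
\[
 \psi_T=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\log P_U,\qquad\text{so that}\qquad\log P=\sum_{T\subseteq V}\psi_T.
\]
If each $\lambda_vz^{d_v}$ is treated as a separate indeterminate, then $\psi_T$ collects the monomials of $\log P$ that involve exactly the variables in $T$. So $\psi_T$ is divisible by $z^{d(T)}$, where $d(T)=\sum_{v\in T}d_v$.

Call two variables adjacent if they share a constraint. Suppose that $T$ is the disjoint union of non-empty sets $T_1,T_2$ with no adjacency between them. Then $P_U=P_{U\cap T_1}P_{U\cap T_2}$ for all $U\subseteq T$, and hence $\psi_T=0$. We therefore need only the connected sets $T$ with $d(T)\le L$.

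A search of such a set from one of its elements inspects at most $k\,d(T)\le kL$ neighbours. The set is determined by the starting point and by which of the inspected neighbours belong to it. Thus there are at most $|V|2^{kL}$ such sets, and they can be listed by running through these choices. Each has at most $L$ elements, so $\psi_T$ can be computed to order $L$ in time $4^L$ times a polynomial. Exponentiating the truncated series to sufficient precision completes the algorithm.
\end{proof}

\section{Unary and binary functions from a phase}

We now extract from $\cF$ the functions needed for hardness. By Observation~\ref{o:subs}, what we can observe directly is the behaviour of $p_f$ on the torus.

\subsection{Unary functions}

For a function $f$ and an index $j$, write $p_f=A_j+z_jB_j$, where $A_j$ and $B_j$ are polynomials in the other variables.

\begin{lem}\label{l:torus}
Let $f$ be a prime of arity $k\ge2$ that is not self-inversive.
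\begin{enumerate}
\item For every $j$, we have $|A_j|\ne|B_j|$ almost everywhere on $\zT^{k-1}$.
\item If $|B_j|\le|A_j|$ on $\zT^{k-1}$ for every $j$, then $f$ is Lee--Yang.
\end{enumerate}
\end{lem}
\begin{proof}
Write $p=p_f$. For Part~1, fix $j$ and drop it from the notation. The function $|A|^2-|B|^2$ is a trigonometric polynomial, so it suffices to show that it does not vanish identically. Suppose that it does.

For a multi-affine polynomial $Q$ in a specified set of variables, let $Q^\dagger$ be obtained by conjugating each coefficient and replacing each monomial by the complementary one. On the torus, $QQ^\dagger$ equals $|Q|^2$ times the product of the variables. Hence $AA^\dagger=BB^\dagger$ as polynomials.

By Observation~\ref{o:prime}, $A$ and $B$ are non-zero and coprime. So there is a non-zero polynomial $h$ with $B^\dagger=hA$ and $A^\dagger=hB$. Since $A^\dagger$ and $B^\dagger$ are multi-affine, a variable occurring in $h$ would occur in neither $A$ nor $B$, and hence not in $p$. Thus $h$ is constant. Now $p^\dagger=B^\dagger+z_jA^\dagger=hp$, which says that $f$ is self-inversive, a contradiction.

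For Part~2, apply Jensen's formula in the variable $z_j$. It gives
\begin{equation}\label{e:jensen}
 N_p(t)=\int_{\zT^{k-1}}\max\{\log|A_j|,\ t_j+\log|B_j|\},
\end{equation}
where $A_j$ and $B_j$ are evaluated on the torus with radii $e^{t_l}$, $l\ne j$. By Part~1 and the hypothesis, $|B_j|<|A_j|$ almost everywhere when $t=0$. Dominated convergence now shows that each two-sided partial derivative of $N_p$ at $0$ exists and is zero. As $N_p$ is convex, it attains its minimum at $0$. By~\eqref{e:jensen} it is also non-decreasing in each coordinate. It is therefore constant on the orthant $t\le0$. Letting all coordinates tend to $-\infty$, we obtain $p(0)\ne0$ and
\begin{equation}\label{e:flat}
 N_p(t)=\log|p(0)|\qquad\text{for all }t\le0.
\end{equation}

Suppose that $p$ has a zero in the open unit polydisc. Then there is a point $w$ in this polydisc such that $s\mapsto p(sw)$ has a root with $|s|<1$. This univariate polynomial is non-zero because $p(0)\ne0$, so the root persists under small changes of $w$. We may thus assume that all coordinates of $w$ are non-zero.

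Put $t_l=\log|w_l|$. For every $z$ on the torus with radii $|w_l|$, Jensen's formula gives
\[
 \int_{\zT}\log|p(sz)|\,ds\ge\log|p(0)|,
\]
and the inequality is strict for $z$ near $w$. Averaging over $z$ gives $N_p(t)>\log|p(0)|$, contrary to~\eqref{e:flat}.
\end{proof}

The hypothesis that $f$ is not self-inversive is necessary. For example, $z_1+z_2$ satisfies the inequalities in Part~2 and vanishes at the origin.

\begin{lem}\label{l:up}
Suppose that $\cF$ is not of product type, and that every self-inversive member of $\cF^*$ is of product type. If $\cF$ is not Lee--Yang, then some realisable ratio has modulus greater than $1$.
\end{lem}
\begin{proof}
Choose $g\in\cF^*\setminus\{\delta_1\}$ that is not Lee--Yang. We distinguish three cases.

\textbf{Case 1}. Suppose that $g$ is unary. Then $0<|g(0)|<|g(1)|$, and we are done.

\textbf{Case 2}. Suppose that $g$ has arity at least $2$ and is not self-inversive. By Lemma~\ref{l:torus}(2), for some $j$ the set where $|B_j|>|A_j|$ is a non-empty open subset of the torus. Use Observation~\ref{o:subs} to substitute a point of this set at which $A_j\ne0$. This realises the ratio $B_j/A_j$.

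\textbf{Case 3}. Suppose that $g$ has arity at least $2$ and is self-inversive. By assumption its support is $\{a,\bar a\}$ for some $a$, and $|g(a)|=|g(\bar a)|$. A weighted equality with this property is Lee--Yang, so $a$ has two unequal coordinates. Summing over all the other arguments gives a binary function $h$ with support $\{(0,1),(1,0)\}$ and $|h(0,1)|=|h(1,0)|$. Attaching a ratio $r$ to one argument of $h$ yields a ratio of modulus $1/|r|$.

Now $\cF^*$ contains a prime that is not of product type, and this prime is not self-inversive. By Lemma~\ref{l:torus}(1) and Observation~\ref{o:subs}, it realises a ratio $r$ with $|r|\ne1$. One of $|r|$ and $1/|r|$ is greater than $1$.
\end{proof}

\subsection{Binary functions}

We write binary functions as $2\times2$ matrices.

\begin{lem}\label{l:binary}
Let $f$ be a prime that is not of product type. Then $f$ and $u_\om$ realise a function
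\[
 N=\begin{pmatrix}a&b\\b&d\end{pmatrix}\qquad\text{with }abd\ne0\text{ and }ad\ne b^2.
\]
If $f$ is self-inversive, then so is $N$.
\end{lem}
\begin{proof}
No coordinate is constant on the support of $f$. If every projection of the support to two coordinates had only two elements, then the first coordinate would determine all the others, and $f$ would be of product type. So for some $j\ne l$ we can write
\[
 p_f=A+z_lB+z_jC+z_jz_lD,
\]
where $A,B,C,D$ are polynomials in the other variables and at least three of them are non-zero.

Moreover $AD\ne BC$. Otherwise $p_f$ would factor, over the field of rational functions in the other variables, into a linear polynomial in $z_j$ and a linear polynomial in $z_l$. By Gauss's lemma this contradicts Observation~\ref{o:prime}.

By Observation~\ref{o:subs}, we can therefore realise an invertible matrix $M$ with at least three non-zero entries. Each entry of $M\operatorname{diag}(1,r)M^T$ is then a non-zero polynomial in $r$. Choose $r\in\Gamma$ outside the roots of these polynomials, and let $N$ be the resulting matrix. The last claim holds because the gadget uses only $f$ and $u_\om$.
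\end{proof}

Attaching a ratio $z$ to one argument of $N$ and summing over that argument yields the ratio
\[
 \varphi(z)=\frac{b+dz}{a+bz},
\]
provided that this is finite and non-zero. Note that $\varphi$ is a M\"obius map with $\varphi(0)\notin\{0,\infty\}$.

\section{Hardness}

Throughout this section $\cF$ is not of product type, $N$ is realised as in Lemma~\ref{l:binary}, and $\varphi$ is the associated map.

\subsection{Exponential precision}

Because of cancellation, unary functions have to be simulated with exponentially small error. The next lemma treats the two groups $X=\zC^\times$ and $X=\zT$ together. We use the metric $\rho(z,w)=\min|\log(z/w)|$, where the minimum is over branches of the logarithm. It is invariant under multiplication.

\begin{lem}\label{l:precision}
Let $X$ be $\zC^\times$ or $\zT$, and suppose that
\begin{itemize}
\item the set $S$ of realisable ratios in $X$ is dense in $X$, and
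\item $\varphi$ maps a neighbourhood in $X$ of some point $z_0$ into $X$, and $|z_0\varphi'(z_0)/\varphi(z_0)|<1$.
\end{itemize}
Given $\lambda\in X\cap\zK$ and $m$, we can construct a gadget realising a ratio $r$ with $\rho(r,\lambda)\le2^{-m}$, in time polynomial in $m$ and the size of $\lambda$.
\end{lem}
\begin{proof}
Let $B(\delta)$ be the open ball of radius $\delta$ about $1$ in $X$. Choose $s'\in S$ close to $z_0$, and put $\psi(z)=\varphi(s'z)$. There are $\delta>0$ and $\kappa<1$ such that $\psi$ is an open, $\kappa$-Lipschitz map from $B(2\delta)$ to $X$. By density and compactness, there is a finite set $S_0\subseteq S$ such that the sets $s\,\psi(B(\delta/2))$, for $s\in S_0$, cover the closure of $B(\delta)$. All these choices are independent of $\lambda$ and $m$.

First write $\lambda=s_*w_0$, where $w_0\in B(\delta)$ and $s_*$ is a product of $O(1+|\log|\lambda||)$ elements of a fixed finite subset of $S$. For $X=\zT$ a finite net suffices. For $X=\zC^\times$, use powers of one element of modulus above $1$ or one of modulus below $1$ to move $\lambda$ into a fixed annulus, and then use a finite net.

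Given $w_j\in B(\delta)$, find $s_j\in S_0$ and $w_{j+1}\in B(\delta)$ with $w_j=s_j\psi(w_{j+1})$. Some choice puts $w_{j+1}$ in $B(\delta/2)$, so a numerical test of fixed precision finds a suitable one. Each $w_{j+1}$ is the image of $w_j$ under one of finitely many M\"obius maps over $\zK$, so these numbers have polynomial size. Continue for $J$ steps.

Now put $r_J=1$ and $r_j=s_j\psi(r_{j+1})$. Downward induction gives $\rho(r_j,w_j)\le\kappa^{J-j}\delta$, and in particular $r_j\in B(2\delta)$. A gadget for $r_j$ is obtained from a gadget for $r_{j+1}$ by adding a bounded number of constraints. For a suitable $J=O(m)$, the ratio $r=s_*r_0$ is as required.
\end{proof}

Call an instance an \emph{$X$-instance} if its constraints are copies of $N$ and unary functions $(1,\lambda)$ with $\lambda\in X\cap\zK$. The numbers $\lambda$ are part of the input.

\begin{cor}\label{c:sim}
Assume the hypotheses of Lemma~\ref{l:precision}. Given $m$ and an $X$-instance $\Omega$ with $|Z(\Omega)|\ge2^{-m}$, we can estimate $|Z(\Omega)|$ within a factor of $1.1$ in time polynomial in $m$ and the size of $\Omega$, using an oracle for approximating $\NCSP(\cF,u_\om)$.
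\end{cor}
\begin{proof}
The partition function is a polynomial in the ratios of the unary constraints. Near the given ratios, its partial derivatives are at most exponential in a polynomial of the size of $\Omega$. By Lemma~\ref{l:precision}, we can thus replace these constraints by gadgets of polynomial size while changing $Z(\Omega)$ by at most $2^{-m}/100$, up to a known non-zero factor. Replace each copy of $N$ by its gadget too, and apply the oracle with factor $1.01$.
\end{proof}

\begin{obs}\label{o:search}
Let $c\in[-2^m,2^m]$ be an unknown real number and let $\eta=2^{-m}$. Suppose that, for each rational $x\le c-\eta$, we can estimate $c-x$ within a factor of $1.1$. Then we can find $c$ within $\eta$, using $O(m)$ queries of $O(m)$ bits each.
\end{obs}
\begin{proof}
Maintain a lower bound $\ell\le c$, starting from $\ell=-2^m$. Query $x=\ell-\eta$ and let $e$ be the answer. Replace $\ell$ by $x+e/1.1$, rounded down to a multiple of $\eta/4$. This is again a lower bound. Since $1-1.1^{-2}<1/5$, the new gap is at most $(c-\ell+\eta)/5+\eta/4$. After $O(m)$ rounds the gap is at most $\eta$.
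\end{proof}

\subsection{Unary functions favouring both spins}

\begin{lem}\label{l:both}
If there are realisable ratios of modulus less than $1$ and of modulus greater than $1$, then approximating $\NCSP(\cF,u_\om)$ is $\sP$-hard.
\end{lem}
\begin{proof}
We first check the hypotheses of Lemma~\ref{l:precision} with $X=\zC^\times$. Let $\Lambda$ be the closure of $\{\log|s|:s\in S\}$. This is a closed additive semigroup in $\zR$ with elements of both signs, so it is a non-trivial closed subgroup. Since $\Gamma S\subseteq S$, the closure of $S$ in $X$ is $\{z:\log|z|\in\Lambda\}$. In particular it contains infinitely many circles centred at $0$.

A M\"obius map that sends two circles centred at $0$ to circles centred at $0$ preserves $\{0,\infty\}$, and $\varphi$ does not. We can therefore choose one of these circles which avoids the zero and the pole of $\varphi$, and on which $|\varphi|$ is not constant. Its image lies in the closure of $S$, so $\Lambda$ contains an interval. Hence $\Lambda=\zR$ and $S$ is dense. The second hypothesis holds for all sufficiently small $z_0\ne0$, because $\varphi(0)\notin\{0,\infty\}$.

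Next we express the function $\NAND=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ using $N$ and fixed unary functions with ratios in $X\cap\zK$. Scaling rows and columns turns $N$ into $M=\left(\begin{smallmatrix}1&1\\1&\gamma\end{smallmatrix}\right)$, where $\gamma=ad/b^2\notin\{0,1\}$. If $\gamma=-1$, start instead from $M\operatorname{diag}(1,2)M^T$, for which the corresponding value is $9$. So assume that $\gamma\notin\{0,1,-1\}$. Then
\[
 M\operatorname{diag}(1,-\gamma^{-2})M^T=\begin{pmatrix}1-\gamma^{-2}&1-\gamma^{-1}\\1-\gamma^{-1}&0\end{pmatrix},
\]
and scaling rows and columns once more gives $\NAND$.

Let $H$ be a graph with $c$ independent sets, and let $x$ be rational. Put $\NAND$ on every edge of $H$. If $x\ne0$, add a new variable with unary function $(1,-x)$ and join it by $\NAND$ to every vertex. When the new variable takes the value $1$, all the others must be $0$. The partition function is therefore $c-x$. Up to a known non-zero factor, this is the partition function of an $X$-instance. By Corollary~\ref{c:sim} and Observation~\ref{o:search}, we can determine the integer $c$ in polynomial time.
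\end{proof}

\subsection{Self-inversive functions}

If all constraints are self-inversive, then every realisable ratio lies on the unit circle and Lemma~\ref{l:both} does not apply. Instead we locate a zero on the circle.

\begin{lem}\label{l:circle}
If $\cF^*$ contains a self-inversive function that is not of product type, then approximating $\NCSP(\cF,u_\om)$ is $\sP$-hard.
\end{lem}
\begin{proof}
By Lemma~\ref{l:binary} we may take $N$ to be self-inversive. Dividing by $b$ gives
\[
 N=\begin{pmatrix}\alpha&1\\1&\bar\alpha\end{pmatrix},\qquad\varphi(z)=\frac{1+\bar\alpha z}{\alpha+z},
\]
where $\alpha\in\zK$ and $|\alpha|\notin\{0,1\}$. The map $\varphi$ preserves $\zT$. At $z_0=\alpha/|\alpha|$ we have
\[
 |\varphi'(z_0)|=\frac{\bigl||\alpha|-1\bigr|}{|\alpha|+1}<1.
\]
Since $\Gamma$ is dense in $\zT$, Lemma~\ref{l:precision} applies with $X=\zT$.

Let $\zeta=\alpha/\bar\alpha$, which is in $\zT\cap\zK$. Two parallel copies of $N$, with $(1,\zeta)$ attached to each argument, give
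\[
 \zeta\begin{pmatrix}\beta&1\\1&\beta\end{pmatrix},\qquad\beta=|\alpha|^2.
\]
Thus $X$-instances can express the Ising model with a positive rational parameter $\beta\ne1$.

We compute $Z_\beta$ of an input graph by adding its edges one at a time, starting from the value $2^n$ for $n$ isolated vertices. Suppose that $Z_\beta(H)$ is known and that $\{s,t\}$ is the next edge. Encode the spins $0$ and $1$ as $\sigma=1$ and $\sigma=-1$. Let $c\in[-1,1]$ be the expectation of $\sigma_s\sigma_t$ in the Ising model on $H$.

For rational $x$, attach the unary function $1-i\sigma$ to $s$ and the unary function $x-i\sigma$ to $t$. Both have ratios in $\zT\cap\zK$. Each single spin has expectation zero, so the resulting partition function is
\[
 Z_\beta(H)\,\mathbb{E}\bigl[(1-i\sigma_s)(x-i\sigma_t)\bigr]=Z_\beta(H)\,(x-c).
\]
By Corollary~\ref{c:sim} and Observation~\ref{o:search}, we can compute any polynomial number of bits of $c$. Finally,
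\[
 Z_\beta(H+\{s,t\})=Z_\beta(H)\,\frac{(\beta+1)+(\beta-1)c}{2}.
\]
The left-hand side is an integer multiple of $q^{-|E(H)|-1}$, where $q$ is the denominator of $\beta$. It can therefore be recovered exactly by rounding.
\end{proof}

\subsection{Putting the pieces together}

\noindent\textbf{Theorem~\ref{t:main} (restated).} {\itshape\statemain}

\begin{proof}
Part~1 holds because $u_\om$ is of product type. Exchanging the two spins preserves partition functions and inverts ratios. It takes $\cF^*$ to the core of $\bar\cF$, and it takes $u_\om$ to a multiple of $u_{\bar\om}$, where $\bar\om$ is again a phase. Part~2 thus follows from Lemma~\ref{l:fptas}, applied to $\cF$ or to $\bar\cF$.

Part~3(b) is Lemma~\ref{l:circle}. For Part~3(a), we may assume that Part~3(b) does not apply. Lemma~\ref{l:up}, applied to $\cF$, gives a realisable ratio of modulus greater than $1$. Applied to $\bar\cF$, it gives one of modulus less than $1$. Lemma~\ref{l:both} completes the proof.
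\end{proof}

\section{External fields and two-spin systems}

It remains to derive the two applications.

\begin{proof}[Proof of Corollary~\ref{c:field}]
Multiplying by a non-zero field commutes with factoring and with fixing arguments, up to constants. So the core of $\cF_\lambda$ is $(\cF^*)_\lambda$, and $\cF_\lambda$ is not of product type.

Let $r(\cF)$ be the supremum of the radii $r\ge0$ such that no $p_g$, for $g\in\cF^*\setminus\{\delta_1\}$, has a zero with all $|z_j|<r$. It is finite, because some $p_g$ is non-constant, and it is an algebraic number that can be computed by quantifier elimination. Put $r_0=r(\cF)$ and $r_1=1/r(\bar\cF)$.

The language $\cF_\lambda$ is strictly Lee--Yang if $|\lambda|<r_0$, and it is not Lee--Yang if $|\lambda|>r_0$. Its bit-flip is $(\bar\cF)_{1/\lambda}$, which is strictly Lee--Yang if $|\lambda|>r_1$ and is not Lee--Yang if $|\lambda|<r_1$. Both claims now follow from Theorem~\ref{t:main}.

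To see that $r_0\le r_1$, note that a strictly Lee--Yang function $g$ of positive arity satisfies $|g(\bo)|<|g(\bz)|$. This follows by considering the product of the roots of $p_g(z,\dots,z)$. So $g$ and $\bar g$ cannot both be strictly Lee--Yang. Applying this to a member of $(\cF^*)_\lambda$ that is not of product type rules out $r_1<|\lambda|<r_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:two}]
The function $f$ is prime and is the only member of its core. Write $p_f=a+cz_1+(b+dz_1)z_2$. The values of $p_f$ at the four points $(\pm1,\pm1)$ are four times the Fourier coefficients. We have $\wh f_{00}>0$, and a bit-flip negates $\wh f_{01}$ and $\wh f_{10}$ while fixing $\wh f_{11}$.

For Part~1, we may flip the bits if necessary and assume that all four coefficients are positive. Then $a+d>|b+c|$ and $a-d>|b-c|$, so $a>|c|$. On $\zT$, the quantity $|a+cz|^2-|b+dz|^2$ is an affine function of $\operatorname{Re}z$. At $z=1$ it equals $16\wh f_{00}\wh f_{01}$, and at $z=-1$ it equals $16\wh f_{10}\wh f_{11}$. It is therefore positive on $\zT$. By the maximum principle, $|b+dz|<|a+cz|$ on the closed unit disc. Hence $f$ is strictly Lee--Yang, and Theorem~\ref{t:main}(2) applies.

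For Part~2, observe that if $f$ is Lee--Yang, then $p_f$ has constant sign on $(-1,1)^2$, and so all Fourier coefficients of $f$ are nonnegative. If $\wh f_{11}<0$ or $\wh f_{01}\wh f_{10}<0$, it follows that neither $f$ nor $\bar f$ is Lee--Yang, and Theorem~\ref{t:main}(3a) applies. If $\wh f_{01}=\wh f_{10}=0$, then $f=\bar f$. Being real, $f$ is then self-inversive, and Theorem~\ref{t:main}(3b) applies.
\end{proof}

The languages not covered by Theorem~\ref{t:main} are those for which $\cF$ or $\bar\cF$ is Lee--Yang but not strictly so, and for which every self-inversive member of the core is of product type. For such a language, the polynomial of some prime has a zero on the boundary of the polydisc but none inside. We leave the complexity of these languages open.

\begin{thebibliography}{99}

\bibitem{Asano}
T.~Asano. Theorems on the partition functions of the Heisenberg ferromagnets. \emph{J. Phys. Soc. Japan} 29, 1970.

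\bibitem{BBGMZ}
M.~Backens, A.~Bulatov, L.~A. Goldberg, C.~McQuillan and S.~\v{Z}ivn\'y. Boolean approximate counting CSPs with weak conservativity, and implications for ferromagnetic two-spin. arXiv:1804.04993.

\bibitem{Barvinok}
A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BGGS}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg and D.~\v{S}tefankovi\v{c}. Inapproximability of the independent set polynomial in the complex plane. \emph{SIAM J. Comput.} 49, 2020.

\bibitem{BDGJM}
A.~Bulatov, M.~Dyer, L.~A. Goldberg, M.~Jerrum and C.~McQuillan. The expressibility of functions on the Boolean domain, with applications to counting CSPs. \emph{J. ACM} 60, 2013.

\bibitem{BGPR}
P.~Buys, A.~Galanis, V.~Patel and G.~Regts. Lee--Yang zeros and the complexity of the ferromagnetic Ising model on bounded-degree graphs. \emph{Forum Math. Sigma} 10, 2022.

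\bibitem{CLX}
J.-Y. Cai, P.~Lu and M.~Xia. The complexity of complex weighted Boolean \#CSP. \emph{J. Comput. Syst. Sci.} 80, 2014.

\bibitem{DGJ}
M.~Dyer, L.~A. Goldberg and M.~Jerrum. An approximation trichotomy for Boolean \#CSP. \emph{J. Comput. Syst. Sci.} 76, 2010.

\bibitem{DG}
M.~Dyer and C.~Greenhill. The complexity of counting graph homomorphisms. \emph{Random Structures Algorithms} 17, 2000.

\bibitem{GG}
L.~A. Goldberg and H.~Guo. The complexity of approximating complex-valued Ising and Tutte partition functions. \emph{Comput. Complexity} 26, 2017.

\bibitem{GLL}
H.~Guo, J.~Liu and P.~Lu. Zeros of ferromagnetic 2-spin systems. In \emph{Proc. SODA}, 2020.

\bibitem{JS}
M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22, 1993.

\bibitem{LSS}
J.~Liu, A.~Sinclair and P.~Srivastava. The Ising partition function: zeros and deterministic approximation. \emph{J. Stat. Phys.} 174, 2019.

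\bibitem{LY}
J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem{PRull}
M.~Passare and H.~Rullg{\aa}rd. Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope. \emph{Duke Math. J.} 121, 2004.

\bibitem{PR}
V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.} 46, 2017.

\bibitem{PB}
J.~S. Provan and M.~O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J. Comput.} 12, 1983.

\bibitem{Ruelle}
D.~Ruelle. Characterization of Lee--Yang polynomials. \emph{Ann. of Math.} 171, 2010.

\bibitem{SF}
M.~Suzuki and M.~E. Fisher. Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models. \emph{J. Math. Phys.} 12, 1971.

\bibitem{Yam}
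T.~Yamakami. Approximate counting for complex-weighted Boolean constraint satisfaction problems. \emph{Inform. and Comput.} 219, 2012.

\end{thebibliography}
\end{document}
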